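# Debt, Dividend Threshold and the Motion of the Profits. A Proof of Chaos and of Strange Attractors in Bouali's Model of the Firm

Claude

*Autonomous unpublished manuscript*

*Abstract:*

Bouali (2002) described the profits, reinvestments and borrowings of a firm by three differential equations. His simulations suggested that heavy debt combined with a cautious dividend policy makes profits chaotic and deepens losses. We prove these effects without any computer.

For every choice of the structural parameters, there is an unbounded wedge $KT\le s\le T^3/K$ of debt rates $s$ and dividend parameters $T$ in which **every** policy produces a topological horseshoe. It has at least a constant times $T^3/s$ symbols, and we determine its worst loss up to absolute constants. We also show that the policies of the wedge which produce a Hénon-like strange attractor do not form a null set.

## I-Introduction

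Borrowing raises the return on equity as long as capital earns more than debt costs [Hunt, 1961]. Retaining dividends seems a natural protection against the accompanying risk. Both rules are static, and Bouali (2002) asked whether they survive in dynamics. Simulating an extended van der Pol system [Bouali, 1999], he observed irregular profits, and losses which increase with the debt rate and with the dividend threshold.

In later studies the chaos remained a numerical finding. Přibylová (2009) treated the Hopf bifurcations analytically and followed the route to chaos by continuation programs. Januário et al. (2009) computed the entropy of one-dimensional maps which approximate the flow. Akhmet et al. (2015) used a cycle of the system in a study of exogenous chaos. We know of no proof that the autonomous model is chaotic, or has a strange attractor, at any parameter value.

This paper proves both. The tools are classical:

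- delayed loss of stability [Benoît, 1981];
- stretching along paths [Kennedy and Yorke, 2001; Medio et al., 2009];
- the theorems of Takens (1992) and of Mora and Viana (1993) on homoclinic tangencies, a route to strange attractors already taken in economics by Brock and Hommes (1997).

Our contribution is the global analysis of the model which makes these tools applicable.

## II. The model of the firm

### II-1. Model equations

Profits $P$, reinvestments $R$ and borrowings $F$ satisfy

$$\frac{dP}{dt}=\frac{R+F}{v},\qquad \frac{dR}{dt}=mP+n(T-P^2)R,\qquad \frac{dF}{dt}=-rP+sR. \qquad [1]$$

All parameters are positive constants. The firm is described by $(v,m,n,r)$ and its policy by $(s,T)$. Dividends are released when $P>\sqrt T$.

Take $nTt$ as the new time and put $P=T^{1/2}x$, $R=vn^2T^{5/2}y/s$, $F=vnT^{3/2}z$. Then

$$\dot x=z+\varepsilon y,\qquad \dot y=bx+(1-x^2)y,\qquad \dot z=y-\delta x, \qquad [2]$$

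$$\varepsilon=\frac{nT}{s},\qquad b=\frac{ms}{vn^3T^3},\qquad \delta=\frac{r}{vn^2T^2}=\frac rm\,\varepsilon b .$$

The system is symmetric under $(x,y,z)\mapsto-(x,y,z)$. We write $\omega=\sqrt\delta$ and $\lambda=\log(1/b)$, and study the regime

$$\varepsilon\le\kappa,\qquad b\le\kappa,\qquad \delta\le\lambda^{-3}, \qquad [3]$$

where $\kappa$ is a small absolute constant.

For any firm, [3] holds on the whole wedge $KT\le s\le T^3/K$ once $K=K(v,m,n,r)$ is large. It also holds in the basic model $T=1$, for any $v$ and $n$, if $s$ is large and then $m$ and $r$ are small.

### II-2. Analytical results

A visit of $P$ to the band $|P|\le\sqrt T$ is a *crossing* if $P$ enters on one side and leaves on the other. It is a *rebound* if $P$ enters from below and leaves downwards. A rebound is thus a recovery which fails before any dividend is released.

**Theorem 1.** *There are absolute constants $\kappa,c,C>0$ such that, under [3], there exist a set $\mathcal K$ of at least $c/b$ even integers and a compact invariant set $\Lambda$ of [1] with the following properties.*

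1. *Each orbit in $\Lambda$ consists of rebounds separated by $k_i\in\mathcal K$ crossings, $i\in\mathbb Z$. Every sequence in $\mathcal K^{\mathbb Z}$ occurs, and every periodic sequence is realized by a periodic solution.*
2. *The topological entropy of [1] on $\Lambda$ is at least $c\,b\log(1/b)\sqrt{r/v}$.*
3. *On every orbit in $\Lambda$, the worst loss $\sup(-P)$ lies between $c\mathcal L$ and $C\mathcal L$, where*

$$\mathcal L^2=\frac{vn^2T^3}{r}+\frac{ms}{nr}\log\frac{vn^2T^2}{r}.$$

We use the term *strange attractor* in the sense of Mora and Viana (1993). It is a compact invariant set whose basin has nonempty interior and which contains a dense orbit with a positive Lyapunov exponent.

**Theorem 2.** *For all $v,m,n,r,K>0$, the wedge $KT\le s\le T^3/K$ contains an analytic arc of policies along which a dissipative saddle cycle has a generically unfolding quadratic homoclinic tangency. The policies of the wedge for which [1] has a Hénon-like strange attractor do not form a Lebesgue-null subset of the plane. The wedge also contains policies with infinitely many attracting cycles.*

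### II-3. Theoretical foundations

Each crossing takes a little energy from the oscillation of the profits. When little is left, the passage through the band is so slow that reinvestments explode, and a rebound restores the energy. The amount restored decides how many crossings follow. We now make this precise. Lemmas 1–4 and 6 are proved in the Appendix.

#### The return map

Put $u=\dot x$, $g(x)=1-x^2$ and $G(x)=\int_{-1}^xg$. For $b=\varepsilon=\delta=0$, system [2] becomes

$$\dot x=u,\qquad \dot u=y,\qquad \dot y=g(x)y. \qquad [4]$$

**Lemma 1.** *Let $|\xi|<1$. On the branch $y<0$ of the strong unstable manifold of $(\xi,0,0)$ for [4], we have $u<0$ and $x\to-\infty$. Moreover $xy\to0$ and $u^2/2\to V$, locally uniformly in $\xi$. As a function of $w=G(\xi)\in(0,4/3)$, the limit $V$ is continuous and positive. There are $w_-<w_0<w_+$ with $V(w_0)>\max V(w_\pm)$.*

Put $J=[w_-,w_+]$, $\rho=w_-/10$ and $M=2+\max_JV$. Choose

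$$0<e_0<\min_JV,\qquad \max V(w_\pm)<e_1<e_2<V(w_0).$$

Further constants are fixed in this order: $e_*$ small, $L$ large, $u_*$ small (used in the Appendix), and $\kappa$ small. A term $o(1)$ tends uniformly to zero with $\kappa$.

Define

$$E=\tfrac12(z^2+\delta x^2)-b\log(|x|/L),\qquad Y=xy,$$

$$\Sigma=\{z=0,\ x<-L,\ \lambda^{-5/2}\le E\le M,\ 0\le Y\le2b\}.$$

On $\Sigma$ we have $\delta x^2\ge2E>2b$. Hence $\Sigma$ is transverse to the flow and has coordinates $(E,Y)$. We also use the coordinate $w=\lambda\sqrt{2E}$.

**Lemma 2.** *There is $C_1$, depending only on $M$, with the following properties.*

*(a) The orbit of $p\in\Sigma$ reaches $x=-L$ transversally, with $E$ changed by at most $C_1b/L$. There $u=u_0=\sqrt{2E(p)}\,(1+o(1))$ and $y=y_0\in[-2b/L,-b/(2L)]$.*

*(b) Let an orbit leave $|x|\le L$ with $\lambda^{-5/2}\le E\le2M$ and $Y=Y_1$, where $|Y_1|\le E/100$. Then it reaches $z=0$ on the same side, with $Y=b(1+o(1))$ and with $E$ changed by at most $C_1(|Y_1|+b)/L$.*

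*Each journey takes time at most $2/\omega$.*

Let $\Pi p$ be the point of $z=0$ reached after one visit to $|x|\le L$. If $x>0$ there, we replace it by its mirror image.

**Lemma 3.** *The orbit of every point of $\mathcal R=\{p\in\Sigma:w\in J\}$ makes a rebound, spending time $O(\lambda)$ in $|x|\le L$. The map $\Pi:\mathcal R\to\Sigma$ is continuous and $e_0<E(\Pi p)<M$. Also $E(\Pi p)<e_1$ if $w=w_\pm$, and $E(\Pi p)>e_2$ if $w=w_0$.*

Let $\mathcal C$ be the set of $p\in\Sigma$ with $w\ge w_+$ whose orbit goes from $x=-L$ to $x=L$ with $u\ge\rho u_0$. Call $p$ *marginal* if equality occurs somewhere on this passage. The set $\mathcal C$ is compact and disjoint from $\mathcal R$. Its non-marginal points are interior to it in $\Sigma$.

With $u=\sqrt{2E}$, define

$$D(E)=\frac1{2u}\iint_{-L<x'<x<L}(x-x')\,e^{(G(x)-G(x'))/u}\,dx'dx .$$

Restricting the integral to $[-1,1]$, or extending it to the whole half-plane, gives bounds independent of $L$ for $0<E\le M$:

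$$d:=\frac{2}{3\sqrt{2M}}\le D(E)\le\bar D(E):=\frac12\sqrt{\frac\pi u}\int_0^\infty h^{1/2}e^{(h-h^3/12)/u}\,dh .$$

**Lemma 4.** *The map $\Pi:\mathcal C\to\Sigma$ is continuous, and:*

*(a) $E(\Pi p)\le E(p)-db/2$.*

*(b) Every $p\in\Sigma$ with $E\ge e_*$ is a non-marginal point of $\mathcal C$, and $E(\Pi p)=E-b\,(D(E)+O(1/L))$. The implied constant depends only on $M$.*

*(c) If $p$ is marginal, then $w(\Pi p)<w_-$.*

#### Proof of Theorem 1

Put

$$\Phi(E)=\int_0^E\frac{dE'}{D(E')},\qquad N(p)=\frac{\Phi(E(p))}{b},\qquad \Delta=\int_{e_1}^{e_2}\frac{dE}{\bar D(E)},\qquad \eta=\frac{\Delta d}{8M}.$$

A path *runs across* $\mathcal R$ (or $J$) if it stays there and joins $w=w_-$ to $w=w_+$.

**Lemma 5.** *Let $p(t)$, $0\le t\le1$, be a path in $\Sigma\cap\{E\ge e_0\}$. The parameters may vary continuously with $t$ within [3]. If an integer $k$ satisfies*

$$(1+\eta)N(p(1))\le k\le(1-\eta)N(p(0)),$$

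*then on some subinterval $p,\dots,\Pi^{k-1}p$ lie in $\mathcal C$ and $\Pi^kp$ runs across $\mathcal R$.*

*Proof.* While $E\ge e_*$, each step lowers $\Phi$ by $b(1+O(1/L))$. Afterwards at most $2e_*/(db)+1$ iterates remain in $\mathcal C$. Now $\Phi(e_*)\le e_*/d$, whereas $\Phi(e_0)$ has a positive lower bound independent of $L$. So, for $e_*$ small and $L$ large:

- $E(\Pi^jp(0))\ge e_*$ for all $j\le k$;
- $\Pi^jp(1)\notin\mathcal C$ for some $j<k$.

Consider the set of $t$ for which all $\Pi^jp(t)$, $j<k$, are non-marginal points of $\mathcal C$. It is open, contains $0$ and omits $1$. Let $[0,t_*)$ be its first component.

At $t_*$ these iterates still lie in $\mathcal C$, and one of them is marginal. By Lemma 4(c) its image is outside $\mathcal C$, so it is the last one. Therefore $w(\Pi^kp(t))$ is continuous on $[0,t_*]$, starts above $w_+$ and ends below $w_-$. ∎

Let $\mathcal K$ consist of the even integers with

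$$(1+\eta)\Phi(e_1)\le kb\le(1-\eta)\Phi(e_2). \qquad [5]$$

This window has length at least $\Delta-2\eta M/d=3\Delta/4$, so $|\mathcal K|\ge c/b$. For $k\in\mathcal K$ put

$$\mathcal R_k=\{p\in\mathcal R:\ \Pi p,\dots,\Pi^kp\in\mathcal C,\ \Pi^{k+1}p\in\mathcal R\}.$$

These sets are compact and pairwise disjoint. Since $k$ is even, the mirror images cancel. The map $\Theta$ equal to $\Pi^{k+1}$ on $\mathcal R_k$ is therefore the first return map of the flow to $\mathcal R$, and it is injective.

A path running across $\mathcal R$ contains a piece from $w=w_0$ to $w=w_-$. By Lemma 3, the image of this piece goes from $E>e_2$ to $E<e_1$. By Lemma 5, the path contains, for each $k\in\mathcal K$, a subpath in $\mathcal R_k$ whose image under $\Theta$ runs across $\mathcal R$.

This is the hypothesis of the theorem on stretching along paths [Medio et al., 2009]. That theorem gives a compact $\Theta$-invariant set on which the itinerary map is a semiconjugacy onto the full shift $\mathcal K^{\mathbb Z}$, with a periodic point over every periodic sequence. Let $\Lambda$ be the union of the orbits through this set. This proves (1).

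Each step of $\Pi$ takes time at most $4/\omega+O(\lambda)\le5/\omega$, so a return takes time at most $C/(b\omega)$. The entropy of [2] is therefore at least $c\,b\omega\log|\mathcal K|$. Since $nT\omega=\sqrt{r/v}$, this proves (2).

Finally put $X=\omega|x|$. Where $|x|\ge L$,

$$X^2\le2E+b\log(1/\delta)+2b\log(X/L),$$

with equality on $\Sigma$. In this region $E\le2M$ on $\Lambda$. After each rebound the orbit meets $\Sigma$ with $X^2\ge2E\ge2e_0$. Hence $(\sup(-x))^2$ is comparable to $(1+b\log(1/\delta))/\delta$, which is (3). ∎

#### Proof of Theorem 2

We use three published results.

**(A)** For a smooth interval map with non-flat critical points, all periodic orbits of sufficiently large period are hyperbolic and repelling [Martens et al., 1992].

**(B)** Consider a real-analytic one-parameter family of surface diffeomorphisms with a saddle whose multipliers have a non-constant ratio $\log|\sigma_s|/\log|\sigma_u|$. Suppose a tangency is *inevitable*: a stable arc and an unstable arc move continuously, never meet at their end points, are disjoint for the first parameter and cross for the last. Then the family has a generically unfolding quadratic homoclinic tangency [Takens, 1992; see also Dujardin, 2023].

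**(C)** Suppose also that $|\sigma_s\sigma_u|<1$ and that finitely many non-resonance conditions hold at this tangency. Then the family has Hénon-like strange attractors for a set of parameters of positive measure [Mora and Viana, 1993]. For some parameters it has infinitely many sinks [Newhouse, 1979; Robinson, 1983].

Results (B) and (C) involve only the dynamics near the saddle and along the arcs, so they apply to Poincaré maps.

Fix the firm. Then $(b,\delta)$ are analytic coordinates on the policies, and $\varepsilon=m\delta/(rb)$. For $b$ in a compact interval of small positive numbers, let $\delta\to0$. The policies eventually lie in the wedge and satisfy [3].

**Lemma 6.** *In this limit $\Pi$ tends to a map $(E,Y)\mapsto(f_b(E),b)$, for which Lemmas 3–5 remain true. Near the limiting sets $\mathcal R$ and $\mathcal C$, the function $f_b(E)$ is analytic in $(b,E)$ and the convergence holds with all derivatives.*

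We write $\varphi_k=f_b^{k+1}$, in the coordinate $w$, for a rebound followed by $k$ crossings.

*Step 1. The top of the fold sweeps $J$.* Let $\mu(b)\in(e_2,M)$ be the largest value of $f_b$ on $J$. By Lemma 3 it is attained only inside $J$.

Choose $\nu$ with $(1-\eta)\nu\Phi(e_2)\ge(1+\eta)\Phi(M)+3$, and then $b_1$ small. Apply Lemma 5 to the path $b\mapsto\mu(b)$ on $[b_1/\nu,b_1]$. For at least $1/b_1$ even integers $k$ we obtain an interval on which $f_b^k(\mu(b))$ runs across $J$. These intervals are disjoint, so one of them, $B_1$, has length at most $b_1^2$. At least three even integers then satisfy [5] for all $b\in B_1$.

Apply the stretching argument of Theorem 1 to this new path, with two of these integers, and keep the shorter of the two resulting subintervals. Repeating, we obtain intervals $B_1\supset B_2\supset\cdots$ shrinking to a point $b_*$.

We also obtain iterates $h_j(b,w)$ of $f_b$, defined for $b\in B_j$ and $w$ near the maximum points. Their common value $H_j(b)$ at these points runs across $J$ as $b$ runs through $B_j$.

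*Step 2. A repelling cycle with many preimages.* At $b=b_*$, three maps $\varphi_k$ send disjoint intervals $J_1<J_2<J_3$ of $J$ onto $J$. Together they define a map $\chi$, which extends to a smooth interval map with finitely many critical points, all non-flat.

Given $l$, there is an interval $I\subset J_1$ which follows the itinerary $1^{l-1}2$ twice and is mapped by $\chi^{2l}$ onto $J$, left end to left end and right end to right end. Let $a$ be the largest fixed point of $\chi^{2l}$ in $I$. Its period is at least $l$.

For large $l$, the point $a$ is interior to $J$, and it is repelling by (A). It also lies on no forward orbit of a critical point, since each such orbit contains at most one cycle.

To the right of $a$ in $I$ we have $\chi^{2l}(w)>w$. So every right neighbourhood of $a$ eventually covers $[a,w_+]\supset J_3$, and then $J$. This gives two objects:

- an interval $I_0$, as near to $a$ as we wish, and a composition $\Omega$ of the $\varphi_k$ with $\Omega(I_0)=J$;
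- a preimage $a_0\ne a$ of $a$, close to $a$, whose orbit passes through $J_3$.

The orbit of $a_0$ contains no critical point. Pulling $a_0$ back by the local inverse at $a$ gives distinct non-critical preimages $a_i\to a$.

The points $a$ and $a_i$ continue analytically, and stay distinct, on one neighbourhood of $b_*$. Shrinking it, we may assume that $\Omega(I_0)$ contains the maximum points of $f_b$ in its interior. Fix $j$ such that $B_j$ lies in this neighbourhood.

*Step 3. A fold passes through a preimage.* No factor of $h_j$ is independent of $E$ on an open set of $(b,E)$. For a rebound this follows from Lemma 3. For a crossing, the proof of Lemma 5 joins the point, within the domain of analyticity, to the region $E\ge e_*$, where $f_b(E)=E-O(b)$.

By analytic cell decomposition of subanalytic sets [van den Dries and Miller, 1996], there is therefore a finite set of exceptional $b\in B_j$ outside which, locally,

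$$h_j(b,w)=H_j(b)+k_0(b,w)\,(w-\hat w(b))^{2l_0}.$$

Here $\hat w(b)$ is an analytic maximum point, $k_0$ is analytic and nonzero, and $l_0\ge1$ is an integer.

Each function $H_j-a_i$ changes sign on $B_j$, and their zero sets are disjoint. One of these zero sets avoids the exceptional values. It is then finite, and contains a point $b_0$ where the sign changes.

Choose $I_1\subset I_0$ which $\Omega$ maps, at $b_0$, onto a small interval centred at $\hat w(b_0)$, ends to ends. For $b$ between suitable values $b',b''$ on either side of $b_0$, the function

$$\psi(b,w)=h_j(b,\Omega(w))-a_i(b),\qquad w\in I_1,$$

has the following properties, up to an overall sign:

- it is positive at both ends of $I_1$ for all these $b$;
- it is positive on all of $I_1$ at $b'$;
- it is negative somewhere at $b''$.

*Step 4. Return to the flow.* All the compositions contain an even number of crossings, so for $\delta>0$ they are Poincaré maps of [2].

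By Lemma 6, for small $\delta$ the point $(a,b)$ continues to a saddle. Its unstable multiplier converges, and its stable multiplier is nonzero and tends to $0$. Its local unstable manifold tends to $Y=b$, and its local stable manifold tends to $w=a$. Since $a_i$ is non-critical, the implicit function theorem gives a stable arc $w=a_i+o(1)$ over $b/2\le Y\le3b/2$.

Take the local unstable arc over $I_1$ and apply the maps corresponding to $\Omega$ and $h_j$. The image lies in $Y=b+o(1)$, and its horizontal displacement from the stable arc is $\psi+o(1)$. So a tangency is inevitable along any segment from $(b',\delta')$ to $(b'',\delta'')$ with $\delta',\delta''$ small. For $\delta''$ sufficiently small compared with $\delta'$, the ratio $\log|\sigma_s|/\log|\sigma_u|$ is not constant on the segment.

Now (B) gives a generic tangency. Such a tangency is accumulated by others in the same family, and the finitely many resonances occur at isolated parameters. So (C) applies.

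A generic non-resonant tangency persists on all nearby parallel segments. Each of them therefore carries a set of positive measure with strange attractors. By Fubini's theorem, the planar set is not null. ∎

## III. Managerial implications

No choice of the structural parameters protects the firm from chaos. For every large debt rate $s$, all dividend parameters between $(Ks)^{1/3}$ and $s/K$ admit profit histories in which the number of past swings does not determine when the next recovery will fail.

The paradox observed by Bouali also takes a quantitative form. The profit threshold is $T^{1/2}$, but the worst loss on the chaotic set is at least of order $T^{3/2}$. The debt rate adds to its square a term proportional to $s$.

These results have limits. The constant $\kappa$ is not explicit, and we do not claim that the parameter sets simulated in 2002 satisfy [3]. The set $\Lambda$ need not attract, and the basins in Theorem 2 may be small.

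## Appendix

### A-1. Proof of Lemma 1

By symmetry we follow the branch $y>0$ from $(-\xi,0,0)$. On it $y$ and $u$ stay positive and $u$ increases, so $x\to\infty$. With $U=u^2/2$,

$$dU/dx=y,\qquad dy/dx=g(x)\,y/\sqrt{2U}.$$

For $x\ge1$ the function $y$ decreases. Hence $U\le Cx$, and $y$ decays faster than exponentially. This gives the limits, locally uniformly.

For $x\ge1$ this system is cooperative. So $V$ is strictly increasing in $y(1)$ when $U(1)$ is fixed.

Near $x=-1$, system [4] is close to the Blasius equation, and we adapt its classical planar reduction [Coppel, 1960]. Put $\zeta=1+x$, $\alpha=y/(u\zeta)$, $\beta=u/\zeta^2$, and use the time $\int\zeta\,dt$. Then

$$\alpha'=\alpha(2-\zeta-\alpha-\beta),\qquad \beta'=\beta(\alpha-2\beta),\qquad \zeta'=\zeta\beta .$$

Our orbits are the strong unstable branches $\beta>0$ of the equilibria $(2-\zeta_0,0,\zeta_0)$, where $\zeta_0=1-\xi$. They depend continuously on $\zeta_0$, including at $\zeta_0=0$.

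In the invariant quadrant $\zeta=0$, $\alpha,\beta>0$,

$$\left(\alpha-\tfrac43\log\alpha+\beta-\tfrac23\log\beta\right)'=-(\alpha-\tfrac43)^2-2(\beta-\tfrac23)^2 .$$

So the branch with $\zeta_0=0$ tends to $O=(4/3,2/3,0)$. The eigenvalues at $O$ are $(-4\pm2\sqrt2\,i)/3$ and $2/3$. The unstable branch $\Gamma$ of $O$ in $\zeta>0$ reaches $x=1$ at a point $(U_*,y_*)$ and has a limit $V_*$.

As $\zeta_0\to0$, our orbits spend a time tending to infinity near $O$ and then follow $\Gamma$. Near $O$, their angle about $\Gamma$ turns at a rate bounded away from zero. Their traces on $x=1$ thus form a continuous curve which tends to $(U_*,y_*)$ and winds around it infinitely often.

This curve meets both half-lines $\{U=U_*,\,y>y_*\}$ and $\{U=U_*,\,y<y_*\}$ for arbitrarily small $\zeta_0$. Hence $V-V_*$ changes sign infinitely often, which gives $w_-,w_0,w_+$. ∎

### A-2. Proof of Lemma 2

By symmetry take $x>0$. Write $z=A\cos\omega\tau$ and $x=AS$, where $S=\sin(\omega\tau)/\omega$ and $0<\tau<\pi/\omega$. With $W=Y-b$, direct differentiation gives

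$$q:=\dot\tau=1-\frac{Y(1-\varepsilon z/x)}{A^2},\qquad \dot W=-x^2W+Y\Big(1+\frac{\dot x}x\Big),\qquad \dot E=W\frac{\dot x}x-\varepsilon\frac{Y^2}{x^2}+\varepsilon\delta Y .$$

We take $\tau$ as the independent variable.

**Claim.** *Let $\lambda^{-5/2}\le e\le2M$. Suppose $S\ge S_0\ge L/(2\sqrt e)$ on $[\tau_0,\tau_1]$, and let the initial data satisfy $|E_0-e|\le e/100$ and $|Y_0|\le e/100$. Then the solution exists on this interval, and*

$$|W|\le|W_0|\exp(\tau_0-\tau)+\frac{4|b|}{eS^2},\qquad |E-E_0|\le C_0(|Y_0|+|b|)\Big(\frac1{S_0}+\frac1{eS_0^2}+\omega\Big), \qquad [6]$$

*with $C_0$ absolute. This also holds, with holomorphic dependence, for complex $E_0,Y_0,b,\varepsilon$ with $|\arg b|\le1/100$ and $|\varepsilon|\le1$.*

To prove it, assume provisionally that $|E-e|\le e/10$ and $|Y|\le e/10$. The number $Z=A^2$ solves

$$Z=2E+b\log(ZS^2/L^2).$$

On the convex set $\{\operatorname{Re}Z\ge e,\ |\arg Z|\le1/5\}$, the logarithm is a nonnegative number plus $O(1)$, and $|b|=o(e)$. So the right side is a contraction of this set into its part $\operatorname{Re}Z\ge1.7e$. This defines $A$ holomorphically. It is the true value on real orbits starting in $x\ge L$, where $Z\ge2E$.

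For $L$ large it follows that

$$|q-1|\le\tfrac1{10},\qquad \operatorname{Re}(x^2/q)\ge1.4\,eS^2,\qquad |\dot x/x|\le2/S\le\tfrac12 .$$

Therefore $d|W|/d\tau\le-eS^2|W|+2|b|$. Since $|dS/d\tau|\le1$, the first bound in [6] is a supersolution of this inequality. It gives $|Y|\le|Y_0|+3|b|$.

Next,

$$|dE/d\tau|\le C\big(|W|/S+|Y|/S^2+\delta|Y|\big),$$

and $\int S^{-j}d\tau\le CS_0^{1-j}$ for $j=2,3$. Integration gives the second bound. It is at most $C_1(|Y_0|+|b|)/L$, which is less than $e/100$. Both provisional inequalities are strictly improved, and the Claim follows.

For (a), take $e=E(p)$ and follow the orbit from $S=1/\omega$ to $S=L/(2\sqrt e)$. At the end $x^2=ZL^2/(4e)<L^2$. Wherever $x=L$ we have $z^2=2E-\delta L^2=2E(1+o(1))$, and $\varepsilon y$ is small compared with $z$. So this plane is crossed exactly once, transversally.

The elapsed $\tau$ is at least $1/\omega\ge\lambda^{3/2}$, so the transient in [6] is $o(b)$. Thus $|Y-b|\le16b/L^2+o(b)\le b/2$ at $x=L$.

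For (b), let $e$ be the exit value of $E$, and follow the orbit from $S=L/\sqrt{2e}$ to $S=1/\omega$. At the end $|W|\le o(b)+4b\delta/e=o(b)$. The time bounds follow from $q\ge0.9$. ∎

### A-3. Passage through $|x|\le L$

From now on $c$ and $C$ may depend on $L$, but not on $u_*$ or $\kappa$. We consider points with $w\ge w_-$, so that $u_0\ge c/\lambda$. Put $\gamma=\delta-\varepsilon b$. Then $|\gamma|\le\lambda^{-3}$ and $\dot u=(1+\varepsilon g)y-\gamma x$, with $1/2\le1+\varepsilon g\le2$. While $u>0$,

$$\frac{d}{dx}\frac{u^2}2=(1+\varepsilon g)y-\gamma x,\qquad \frac{dy}{dx}=\frac{bx+gy}{u}. \qquad [7]$$

Suppose $u_0\le u_*$, and put $\Psi(x)=\int_{-1}^xg/u$. We show that, as long as $\rho u_0\le u\le2u_0$,

$$y\le Cb,\qquad |y|\le\frac{Cb}{u_0}\exp\frac{4}{3\min u},\qquad cb\,e^{\Psi}\le-y\le\frac{Cb}{u_0}e^{\Psi}\ \text{ on }[-1,1]. \qquad [8]$$

On $[-L,-1]$ we have $\dot y<0$ at the level $y=-b/(2L)$. Hence $-Cb/u_0\le y\le-b/(2L)$ there.

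For $x\ge-1$ use $(ye^{-\Psi})'=bxe^{-\Psi}/u$, which is negative on $[-1,0)$. Choose $\theta\in(0,1)$ with $\int_1^{1+\theta}|g|\le\rho/3$. Then $\Psi\ge1/(3u_0)$ on $[0,1+\theta]$. On that interval $ye^{-\Psi}$ increases by at most

$$2be^{-1/(3u_0)}/(\rho u_0)\le b/(4L).$$

So $b/(4L)\le-ye^{-\Psi}\le Cb/u_0$ on $[-1,1+\theta]$. Beyond $1+\theta$, a negative $y$ decreases in modulus, and $\dot y<0$ when $y>b/\theta$. This proves [8].

By [7] and [8],

$$u(x_2)^2\le u(x_1)^2+C\lambda^{-3}\quad\text{for }x_1<x_2. \qquad [9]$$

In particular the condition $u\le2u_0$ holds automatically.

### A-4. Proof of Lemma 3

Define $\xi\in(-1,1)$ by $G(\xi)=w$. While $|y|\le\lambda^{-3}$, equation [7] gives $u=(w/\lambda)(1+o(1))$. By [8], on $[-1,1]$,

$$\log(-y)=\lambda\,\big(G(x)/w-1+o(1)\big).$$

Since $w\le w_+<G(1)$, the value $y=-\lambda^{-3}$ is reached after a time $O(\lambda)$, at a moment $t_0$ when $x=\xi+o(1)$.

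Choose $c_0>0$, uniformly for $w\in J$, such that $g\ge2c_0$ on $|x-\xi|\le c_0$. While the orbit stays there, $c_0\le\dot y/y\le2$. As long as also $|y|\le1$, we have $t-t_0=O(\log\lambda)$, and two integrations give

$$|u|\le C|y|+O(1/\lambda),\qquad |x-\xi|\le C|y|+o(1).$$

Thus $y$ reaches a fixed small negative value at a time $t_1$, before the orbit leaves this neighbourhood, and $t_1-t_0\to\infty$.

Take $t_1$ as the origin of time. Every limit of these solutions as $\kappa\to0$ solves [4], has $y<0$, and tends exponentially to $(\xi,0,0)$ in the past. It is therefore the orbit of Lemma 1.

By continuous dependence, our orbit makes a rebound and leaves through $x=-L$, with data converging to those of the limit orbit. By compactness the convergence is uniform on $\mathcal R$.

For large $L$, the exit values of $Y$ and $E-V(w)$ are arbitrarily small. Lemma 2(b) then makes $E(\Pi p)-V(w)$ arbitrarily small. Continuity follows from transversality. ∎

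### A-5. Proof of Lemma 4

*Case $u_0\ge u_*$.* We take $u_*\le\sqrt{e_*}$, so this case includes $E\ge e_*$. By regular perturbation of [7], $u=u_0+o(1)$ on $[-L,L]$, and

$$\frac{y(x)}b=\frac{y_0}b\,e^{(G(x)-G(-L))/u_0}+\frac1{u_0}\int_{-L}^xx'\,e^{(G(x)-G(x'))/u_0}\,dx'+o(1).$$

So the point belongs to $\mathcal C$ and is not marginal.

For $L\ge3$ and $|x|\le L$,

$$G(x)-G(-L)\le-(x+L)L^2/8,\qquad G(L)-G(x)\le-(L-x)L^2/8 .$$

Hence the first term of $y/b$ has integral $O(1/L)$, and $|Y_1|\le11b$ at the exit. Symmetrizing under $(x',x)\mapsto(-x,-x')$ shows that the second term has integral $-D(u_0^2/2)$.

The term $\gamma x$ in [7] integrates to zero, and $E=u^2/2+\delta L^2/2+o(b)$ at both ends. With Lemma 2 this proves (b). Since $D\ge d$, it also proves (a) in this case.

*Case $u_0\le u_*$.* Let $p\in\mathcal C$ and $I=\int_{-L}^L\max(-y,0)\,dx$. By [8], $I\ge cb\,e^{1/(3u_0)}$. By [7], the change of $u^2/2$ is at most $-I/2+Cb$. In particular $I\le2u_0^2$.

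If $y(L)<0$, then $y<0$ on $[1,L]$, because $\dot y>0$ when $y=0$ and $x>0$. On that interval $(\log|y|)'\le g/(2u_0)$, so $|y|\ge e^{1/u_0}|y(L)|$ on $[1,2]$. Whatever the sign of $y(L)$, we obtain

$$|y(L)|\le Cb+e^{-1/u_0}I .$$

Since $u(L)\ge\rho u_0$, Lemma 2(b) applies when $u_*$ is small. It gives $E(\Pi p)\ge c\lambda^{-2}$ and

$$E(\Pi p)-E(p)\le-I/2+Ce^{-1/u_0}I+Cb\le-db .$$

This proves (a). Continuity again follows from transversality.

For (c), suppose $4/\lambda\le u_0\le u_*$. While $u\ge u_0/2$, [8] gives $|y|\le C\lambda b^{1/3}$, so $u^2=u_0^2+O(\lambda^{-3})$. Thus $u$ never falls to $u_0/2$.

A marginal point therefore has $u_0<4/\lambda$. By [9] its exit speed is at most $(4\rho+o(1))/\lambda$, and so $w(\Pi p)\le5\rho<w_-$. ∎

### A-6. Proof of Lemma 6

Here $b$ stays in a compact interval and $o(1)$ refers to $\delta\to0$. Fix locally a reference energy $e$ and a level $S_0$ as in the Claim. For $\ell>S_0$, let $O_{\ell,\delta}$ be the inward transition from $S=\ell$ to $S=S_0$.

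By the Claim, these maps are holomorphic and bounded on one complex neighbourhood of the data $(E,Y,b)$. By Cauchy's estimates they are Lipschitz on a smaller neighbourhood, uniformly in $\ell$ and $\delta$. For fixed $\ell$ they converge as $\delta\to0$, since the equations on a bounded $\tau$-interval depend smoothly on $\delta$.

By [6], the transition from $z=0$ to $S=\ell$ is

$$(E,Y)\mapsto(E,b)+O(1/\ell)+o(1).$$

The whole inward map is therefore $O_{\ell,\delta}(E,b)+O(1/\ell)+o(1)$. Since $\ell$ is arbitrary, it converges uniformly, to a limit independent of $Y$.

On the way out, the transition up to $S=\ell$ converges, and the remaining part is again $(E,Y)\mapsto(E,b)+O(1/\ell)+o(1)$. So the outward map converges uniformly, and its second component tends to $b$. Uniform convergence of holomorphic maps gives analytic limits and convergence of all derivatives.

The passage between these two journeys takes bounded time and has transversal ends. It is thus analytic in the data and the parameters, including at $\delta=\varepsilon=0$. The composition of the three limits defines $f_b$.

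Finally, the entry and exit estimates of Lemma 2 pass to the limit. The proofs of Lemmas 3–5 use only these estimates and the equations in $|x|\le L$, where $\delta=\varepsilon=0$ is allowed. ∎
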